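\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\conj}{\mathrm{conj}}
\newtheorem{theorem}{Theorem}
\newtheorem{addendum}{Addendum}

\title{The complex separation and the two lifts of conjugation to a spin structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a simpler proof of Mikhalkin's theorem on the complex
separation and on the extension of the Rokhlin congruence to curves on surfaces.
For a pair of characteristic type, the complement of the real surface and the
complex curve carries a distinguished spin structure. The conjugation has two
lifts to it, and each real point off the curve singles out one of them. This is
the complex separation. Its existence and uniqueness are read off from one circle
going round the real surface. Neither Smith theory nor the formula for $w_2$ of
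a branched covering is needed.
\end{abstract}

\section{Introduction}

\subsection{Mikhalkin's congruence and its proof}
The congruences of Rokhlin and of Kharlamov, Gudkov and Krakhnov for curves on
surfaces concern the two halves into which the sign of a polynomial divides a
real surface. G.~Mikhalkin \cite{M} replaced these halves by the {\em complex
separation}, which may exist in odd degree too, and proved a congruence modulo~8
for its two parts (see also \cite{M0} and the survey \cite{DK}).

The main point is to show that the separation exists and is unique. In \cite{M}
and \cite{M0} this takes five steps. The second Stiefel--Whitney classes of the
complex surface and of its quotient by conjugation are related by a formula for
branched coverings. A relative transfer is shown to be injective by the Smith
sequence. The homology sequence of a pair then produces one half. The vanishing
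of the class of the branch locus produces the other half. Another piece of the
Smith sequence gives uniqueness. After that, following A.~Marin \cite{Ma}, one
applies the Guillou--Marin congruence in the quotient.

\subsection{Description of the paper}
We replace these five steps by one construction, given in \ref{sep}. It names
both halves explicitly and exhibits the spin structures which make them
characteristic. It uses only covering spaces and the description of $w_2$ as an
obstruction, recalled in \ref{spin}. The passage from the separation to the
congruences (\ref{cong} and \ref{addproof}) is the calculation of Marin and
Mikhalkin. We write it out for arbitrary smooth pairs. As in \cite{M}, it rests
on two classical signature formulas, stated in \ref{cong}.

The construction has several relatives. O.~Viro \cite[2.2, 3.2]{V} defined complex
orientations of a surface by the two lifts of conjugation, of order four, to a
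double covering branched along the real surface and a complex curve. The two lifts
to a covering branched along a curve of even degree give the separation by
sign; see \cite[4.4.5, 4.4.6]{M}. We apply the same idea to a covering of the frame
bundle. That a fixed point determines the order of a lift to a spin structure
is an observation of Atiyah and Bott \cite[8.46]{AB}. For spin structures on
complements of characteristic surfaces see \cite[\S6]{KT}, and for spin
structures on double branched coverings see \cite{N}.

\section{Notations and the statement of the main theorem}

Homology and cohomology have coefficients in $\Z_2$. Let $\C B$ be a closed
connected oriented smooth 4-manifold with $H_1(\C B)=0$, and let $\conj$ be a smooth
involution of $\C B$ whose fixed point set is a nonempty surface $\R B$. Let
$\C A\subset\C B$ be a closed smooth invariant surface which meets $\R B$ along a
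curve $\R A$. The surfaces $\R B$ and $\C A$ may be disconnected or nonorientable,
and $\R A$ and $\C A$ may be empty. A 2-cycle in a closed 4-manifold is
{\em characteristic} if it is dual to $w_2$. The pair $(B,A)$ is of
{\em characteristic type} if $\R B+\C A$ is characteristic in $\C B$.

Put $Y=\C B/\conj$ and $\bar A=\C A/\conj$, and let $p:\C B\to Y$ be the projection.
Choose an equivariant tubular neighborhood of $\R B$ in which $\C A$ is a field $L$
of normal lines along $\R A$. In local coordinates $(u,z)\in\R^2\times\C$ we have
\begin{equation}\label{model}
\R B=\{z=0\},\qquad \conj(u,z)=(u,-z),\qquad p(u,z)=(u,z^2).
\end{equation}
So $\conj$ preserves orientation, $Y$ is an oriented smooth 4-manifold, and
$\bar A$ is a surface with boundary $\R A$. A loop in $Y$ based on $\R B$ can be
moved off $\R B$ except at its base point, and then it lifts to a loop in $\C B$.
Hence $H_1(Y)=0$, and each characteristic surface $W\subset Y$ has a
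Guillou--Marin quadratic form $q:H_1(W)\to\Z_4$ (see \cite{GM}).

The Brown invariant $\beta(q)\in\Z_8$ of a quadratic form $q$ which vanishes on the
radical of its bilinear form is defined by the condition that $\sum_v i^{q(v)}$ is a
positive multiple of $e^{\pi i\beta(q)/4}$. We write $\sigma$ for the signature, and
$e_{\R B}$, $e_A$ for the normal Euler numbers of $\R B$, $\C A$ in $\C B$. For a
surface $B'\subset\R B$ bounded by $\R A$, let $2e_{B'}$ be the integer obstruction
to extending $L$ to a field of normal lines over $B'$. For algebraic pairs
$e_{\R B}=-\chi(\R B)$ and $e_{B'}=-\chi(B')$.

We call $A$ an {\em (M$-k$)-curve} if the total Betti numbers of $\C A$ and $\R A$
differ by $2k$, and a curve of {\em type I} if $\bar A$ is orientable.

\begin{theorem}[Mikhalkin]
Let $(B,A)$ be of characteristic type. There are exactly two surfaces
$B_1,B_2\subset\R B$ with boundary $\R A$ for which $W_j=\bar A\cup B_j$ is
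characteristic in $Y$. They satisfy $B_1\cup B_2=\R B$ and $B_1\cap B_2=\R A$.
If $q_j$ is the Guillou--Marin form of $W_j$, then
$$
e_{B_j}\equiv\frac{e_{\R B}+\sigma(\C B)}{4}-\frac{e_A}{4}-\beta(q_j)\pmod 8 .
$$
\end{theorem}

\begin{addendum}
Suppose that $q_j$ vanishes on the image of $H_1(\R A)$. Let $\beta_j$ be the Brown
invariant of $q_j|_{H_1(B_j)}$, and put
$$
\Delta_j=\frac{e_{\R B}+\sigma(\C B)}{4}-\frac{e_A}{4}-\beta_j-e_{B_j}.
$$
\begin{itemize}
\item[a)] For an M-curve, $\Delta_j\equiv0\pmod 8$.
\item[b)] For an (M$-1$)-curve, $\Delta_j\equiv\pm1\pmod 8$.
\item[c)] An (M$-2$)-curve with $\Delta_j\equiv4\pmod 8$ is of type I.
\item[d)] For a curve of type I, $\Delta_j\equiv0\pmod 4$.
\end{itemize}
\end{addendum}

\subsection{Remark}
Orientability of $\bar A$ is the form of the type I condition used in the proof in
\cite{M}. For a connected algebraic or flexible curve with real points it says that
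$\R A$ bounds in $\C A$.

Point d) is printed in the preprint \cite{M} without the term $\beta_j$. This term is
needed. For a nonempty conic in the projective plane,
$(e_{\R B}+\sigma(\C B)-e_A)/4=-1$, while $e_{B_j}=0$ for the M\"obius band.

\section{The proof of Theorem 1 and Addendum 1}

\subsection{Two standard facts on spin structures}\label{spin}
A spin structure on an oriented 4-manifold $U$ is a double covering of the bundle
$FU$ of positive tangent frames which is connected over each fiber. Let $M$ be a
closed oriented 4-manifold and $K$ a 2-dimensional subcomplex of a smooth
triangulation of $M$. A spin structure $s$ on $M-K$ is {\em singular} at a point of
$K$ if it does not extend over a neighborhood of that point. Let $Z(s)$ be the sum of
the triangles of $K$ at whose interior points $s$ is singular.

\subsubsection{}\label{obs}
{\em The chains $Z(s)$ are exactly the characteristic cycles contained in $K$.
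If $H_1(M)=0$, then $Z(s)$ determines $s$ up to isomorphism.}

\smallskip
Indeed, $Z(s)$ is the obstruction to extending $s$, an element of the group
$H^2(M,M-K)=H_2(K)$ of 2-cycles of $K$. It maps to $w_2(M)$, and twisting $s$ by
$a\in H^1(M-K)$ adds $\delta a$ to it. Some $s$ exists if and only if $w_2$ vanishes on
$M-K$. So both assertions express the exactness of
$$
H^1(M)\to H^1(M-K)\stackrel{\delta}{\to}H^2(M,M-K)\to H^2(M)\to H^2(M-K).
$$

\subsubsection{}\label{test}
Suppose that $K=\{z=0\}$ in coordinates $(u,z)$ centered at $x$. A {\em meridian}
at $x$ is the orbit in $F(M-K)$ of a frame near $x$ under the rotations
$(u,z)\mapsto(u,e^{i\theta}z)$. {\em The structure $s$ is singular at $x$ if and
only if the preimage of a meridian consists of two circles.}

\smallskip
Indeed, there are two spin structures on $\R^2\times(\C-0)$, and their monodromies
along a meridian differ. The frame makes one full turn along the meridian, so the
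structure which extends over $\R^2\times\C$ has nontrivial monodromy.

\subsection{Construction of the complex separation}\label{sep}
Put $U=\C B-(\R B\cup\C A)$. By \ref{obs} there is a unique spin structure
$S\to FU$ with $Z(S)=\R B+\C A$. By uniqueness $\conj^*S\cong S$, so the action of
$\conj$ on frames lifts to $S$. Since $FU$ is connected, there are exactly two
lifts $c_1$ and $c_2$, and they differ by the deck transformation.

Let $x\in\R B-\R A$, and let $m$ be a meridian at $x$. By (\ref{model}), $\conj$ acts
on $m$ as a half-turn, and $m/\conj$ is a meridian at $x$ in $Y$. By \ref{test}, two
circles of $S$ lie over $m$. One of the lifts preserves each circle and the other
interchanges them.

\begin{quote}
{\em Define $B_j$ as the closure of the set of those $x$ for which $c_j$ preserves
each of the two circles.}
\end{quote}

{\em Existence.} Whether $c_j$ preserves or interchanges the circles, $c_j^2$ is a
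deck transformation which preserves them. Hence $c_j^2=\mathrm{id}$. As $\conj$ acts
freely on $U$, the quotient $S/c_j$ is a spin structure on
$U/\conj=Y-(\R B\cup\bar A)$. It is singular along $\bar A$, because $p$ is a local
diffeomorphism off $\R B$. Over $m/\conj$ it has two circles if $c_j$ preserves the
circles over $m$, and one circle otherwise. So by \ref{test}
$$
Z(S/c_j)=\bar A+B_j .
$$
By \ref{obs} this chain is a characteristic cycle. In particular
$\partial B_j=\partial\bar A=\R A$. By definition, each component of $\R B-\R A$ lies
in exactly one of $B_1$ and $B_2$.

\smallskip
{\em Uniqueness.} Let $\bar A+B'$ be a characteristic cycle with $B'\subset\R B$.
By \ref{obs} it equals $Z(s)$ for a spin structure $s$ on $U/\conj$. The structure
$p^*s$ is singular along $\C A$. It is also singular along all of $\R B$: the circle
$m$ goes twice round $m/\conj$, so its monodromy is trivial. Hence $p^*s\cong S$.
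Thus $s$ is the quotient of $S$ by a lift of $\conj$, and $B'$ is $B_1$ or $B_2$.

\subsection{Proof of the congruence for $e_{B_j}$}\label{cong}
We use two classical results. The Guillou--Marin congruence \cite{GM} states that
if $W$ is a closed characteristic surface, orientable or not, in a closed connected
oriented smooth 4-manifold $Y$ with $H_1(Y)=0$, then
\begin{equation}\label{GM}
\sigma(Y)\equiv W\circ W+2\beta(q)\pmod{16},
\end{equation}
where $W\circ W$ is the normal Euler number of $W$ and $q$ is its Guillou--Marin form.
The signature formula for an orientation-preserving smooth involution of a closed
oriented 4-manifold whose fixed point set is a surface (\cite[6.15]{AS}; a
topological proof is in \cite{JO}) reads
\begin{equation}\label{sig}
2\sigma(\C B/\conj)=\sigma(\C B)+e_{\R B}.
\end{equation}

It remains to calculate $W_j\circ W_j$. Along $\R A$ let $a$ and $b$ be vector
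fields pointing into $\bar A$ and into $B_j$. Round the corner of $W_j$. The field
$a+b$ is nowhere tangent to the rounded corner; extend it to a generic normal field
on $W_j$.

As a normal field on $B_j$, it equals $a$ at the boundary. The map $z\mapsto z^2$
identifies lines normal to $\R B$ in $\C B$ with rays normal to $\R B$ in $Y$, and it
takes $L$ to the ray of $a$. So the zeros on $B_j$ add up to $2e_{B_j}$.

As a normal field on $\bar A$, it may be taken to equal $b$ near the boundary. Since
$b$ is tangent to $\R B$, this field lifts to an invariant normal field on $\C A$, with
two zeros of the same index over each zero on $\bar A$. So the zeros on $\bar A$ add
up to $e_A/2$.

Thus $W_j\circ W_j=2e_{B_j}+e_A/2$, and (\ref{GM}) and (\ref{sig}) give
$$
\frac{\sigma(\C B)+e_{\R B}}{2}\equiv 2e_{B_j}+\frac{e_A}{2}+2\beta(q_j)\pmod{16}.
$$
Division by 2 completes the proof of Theorem 1. \hfill$\square$

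\subsection{Proof of Addendum 1}\label{addproof}
Let $I$ be the image of $H_1(\R A)$ in $H_1(W_j)$. For $a\in I$ we have
$q_j(v+a)=q_j(v)+2\,v\circ a$. So the cosets of $I$ outside $I^\perp$ contribute zero
to $\sum_v i^{q_j(v)}$. By the Mayer--Vietoris sequence, $I^\perp$ is the image of the
orthogonal sum $H_1(\bar A)\oplus H_1(B_j)$. Hence $\beta(q_j)=\beta_A+\beta_j$, where
$\beta_A$ is the Brown invariant of $q_j|_{H_1(\bar A)}$. Theorem 1 now reads
$\Delta_j\equiv\beta_A\pmod 8$.

Let $A$ be an (M$-k$)-curve with $l$ real components, and let $r$ be the rank of the
intersection form of $\bar A$. Since $\chi(\C A)=2\chi(\bar A)$,
$$
r=2b_0(\bar A)-\chi(\bar A)-l,\qquad k=2b_0(\C A)-\chi(\bar A)-l .
$$
So $k-r$ is even and nonnegative. If $r=0$, then $\beta_A=0$. If $\bar A$ is
orientable, then $r$ is even and $q_j$ takes only even values on $H_1(\bar A)$, so the
sum defining $\beta_A$ is real and $\beta_A\equiv0\pmod4$. If $\bar A$ is
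nonorientable, then its intersection form can be diagonalized, and $\beta_A$ is a sum
of $r$ terms $\pm1$. Points a)--d) follow. \hfill$\square$

\subsection{Remark}
Any proof of Theorem 1 must use or reprove (\ref{GM}). Given a characteristic
surface $W\subset Y$, let $\C B=Y\#Y$ be the double covering of $Y$ branched along an
unknotted sphere in a ball disjoint from $W$, and let $\C A$ be the preimage of $W$.
Then one half of the separation is empty, and the congruence for this half is
(\ref{GM}).

\section{Some applications of the construction}

\subsection{The case of the empty curve}
Let $\C A$ be empty and let $\R B$ be connected and characteristic. One lift, say
$c_1$, interchanges the two circles at every real point. Then $S/c_1$ extends to a
spin structure on all of $Y$. So Mikhalkin's congruence
$e_{\R B}+\sigma(\C B)\equiv0\pmod{32}$ \cite[4.1.2]{M} is, by (\ref{sig}), Rokhlin's
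theorem $\sigma(Y)\equiv0\pmod{16}$ for this spin manifold.

\subsection{The case of arbitrary $H_1(\C B)$}
{\em Drop the assumption $H_1(\C B)=0$. Then $\R B$ admits a separation into surfaces
$B_1$, $B_2$ bounded by $\R A$, with both $\bar A\cup B_j$ characteristic in $Y$, if and
only if $U$ has a spin structure $S$ with $Z(S)=\R B+\C A$ and $\conj^*S\cong S$.}

\smallskip
{\em\underline{Proof}} The existence part of \ref{sep} uses only these two
properties of $S$. Conversely, if $\bar A+B_1=Z(s)$, then $p^*s$ is invariant, and the
uniqueness part of \ref{sep} shows that $Z(p^*s)=\R B+\C A$. \hfill$\square$

\end{document}
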